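\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{question}[subsection]{Question}

\newcommand{\wh}{\widehat}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}[1]{\langle #1 \rangle}

\title[Density and the $A(G)$-norm]
 {Density and the $A(G)$-norm on compact vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact vector space over $\F_2$ and let $A \subset G$
have density $\alpha$. Sanders showed that if $2^d\alpha$ stays away
from the integers for all $2^d \leq M$ then
$\|\chi_A\|_{A(G)} \gg \log\log M$. His proof is an iteration built on
Chang's theorem.

We give a short proof which needs only Parseval's theorem and a
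telescoping sum. It also improves the bound to $\log M$, which is the
order Sanders conjectured and is best possible. In particular, a subset
of $\F_2^n$ whose density is nearest to $\frac13$ has
$\|\chi_A\|_{A(\F_2^n)} \geq n/9$.
\end{abstract}

\maketitle

\section{Notation and introduction}\label{intro}

We begin by fixing notation; the standard facts we use about the
Fourier transform are in the first chapter of \cite{Rud}.

Throughout, $G$ is a compact vector space over $\F_2$ with Haar
probability measure $\mu_G$. Its dual $\wh{G}$ is written additively,
with $0$ for the trivial character. Every character takes values in
$\{-1,1\}$, so a real function $f \in L^1(G)$ has real Fourier
coefficients. We put
\begin{equation*}
\wh{f}(\gamma):=\int f\gamma\,d\mu_G
\quad\textrm{and}\quad
\|f\|_{A(G)}:=\sum_{\gamma \in \wh{G}}|\wh{f}(\gamma)|,
\end{equation*}
where the sum may be infinite. Sets $A \subset G$ are assumed
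measurable, $\chi_A$ is the characteristic function of $A$, and
$\mu_G(A)$ is its \emph{density}.

For real $t$ let $\{t\}$ be the fractional part of $t$, let $\dist{t}$
be the distance from $t$ to the nearest integer, and let
\begin{equation*}
\phi(t):=\{t\}(1-\{t\})=\dist{t}(1-\dist{t}).
\end{equation*}
The function $\phi$ is even, $1$-periodic and $1$-Lipschitz, and
\begin{equation}\label{compare}
\tfrac12\dist{t} \leq \phi(t) \leq \dist{t} \leq |t|.
\end{equation}

Sanders \cite[Theorem 1.2]{San} proved that a set whose density is
within $\epsilon$ of $1/3$ has
$\|\chi_A\|_{A(G)} \gg \log\log\epsilon^{-1}$, and conjectured
\cite[Conjecture 1.3]{San} that one logarithm could be removed. Our aim
is a simpler proof of his theorem, and the one we give also proves the
conjecture.

\begin{theorem}\label{onethird}
Let $0<\epsilon<1/3$, and let $A \subset G$ have density $\alpha$ with
$|\alpha-1/3| \leq \epsilon$. Then
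\begin{equation*}
\|\chi_A\|_{A(G)} \geq \tfrac19\log_2\epsilon^{-1}.
\end{equation*}
\end{theorem}

In \S\ref{context} we state the general results and compare them with
earlier work, and \S\ref{egs} gives examples showing that they are
sharp. The proof does not depend on those examples. It consists of one
lemma in Fourier space (\S\ref{fourier}) and one in physical space
(\S\ref{physical}), which are put together in \S\ref{result}.

\section{The result in context}\label{context}

For an arbitrary compact Abelian group, Sanders asked how large
$\|\chi_A\|_{A(G)}$ must be if $\phi(\alpha|V|) \gg 1$ for every
subgroup $V \leq \wh{G}$ of order at most $M$. Green and Konyagin
\cite{GK} had treated groups such as $\mathbb{Z}/p\mathbb{Z}$, whose
duals have no small non-trivial subgroups. The main result of
\cite{San}, Theorem 2.4 there, is the lower bound
$\|\chi_A\|_{A(G)} \gg \log\log M$ for vector spaces over $\F_2$. It is
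contained in the next theorem, which is the case of
\cite[Conjecture 2.6]{San} for these groups.

\begin{theorem}\label{main}
Let $c>0$ and $M \geq 1$. Let $A \subset G$ have density $\alpha$, and
assume that $\{\alpha|V|\}(1-\{\alpha|V|\}) \geq c$ whenever
$V \leq \wh{G}$ and $|V| \leq M$. Then
\begin{equation*}
\|\chi_A\|_{A(G)} \geq c\log_2 M.
\end{equation*}
\end{theorem}

Sanders also obtained $\log\log M$ under a weaker hypothesis, for which
that order is correct. We recover this as Theorem \ref{weak}. All of
these statements come from a single inequality.

\begin{theorem}\label{key}
Every $A \subset G$ of density $\alpha$ satisfies
\begin{equation*}
\|\chi_A\|_{A(G)} \geq \alpha+\sum_{d=0}^\infty\phi(2^d\alpha).
\end{equation*}
\end{theorem}

The argument of \cite{San} builds an increasing chain of subspaces of
$\wh{G}$, each carrying more of the $\ell^1$-mass of $\wh{\chi_A}$ than
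the last. Each step uses a dyadic decomposition of the spectrum, and
its cost in dimension is bounded by Chang's theorem \cite{Cha}, which
is deduced there from Beckner's inequality. The only other route we
know to a bound of this type is the quantitative idempotent theorem of
Green and Sanders \cite{GS}. In the form given in \cite{San18}, it
writes a characteristic function on $\F_2^n$ of norm $K$ as a signed
sum of at most $\exp(K^{3+o(1)})$ characteristic functions of
subspaces. This restricts $\alpha$, but with an exponential loss, and
the proof needs a Freiman-type theorem.

We use none of these tools. Instead we count the points of $A$ in a
random $d$-dimensional parallelepiped. The count is an integer with
mean $2^d\alpha$, so it has to fluctuate when $2^d\alpha$ is far from
an integer. A Fourier coefficient of size $t$ accounts for at most
$\min\{2^dt^2,2^{-d-2}\}$ of this forced fluctuation, and its total
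contribution over all $d$ turns out to be at most $t$.

The closest precedent for this method is the work of Gopalan,
O'Donnell, Servedio, Shpilka and Wimmer \cite{GOSSW}. They isolate a
Fourier coefficient with a random subspace and then use integrality, in
order to show that the large coefficients of a Boolean function with a
nearly sparse spectrum are close to dyadic rationals of small
denominator. That idea is theirs. What we add is to apply it at all
scales together, in a form in which the errors sum to at most the
$A(G)$-norm.

\section{Sets whose $A(G)$-norm is nearly minimal}\label{egs}

The natural examples are the initial segments of the lexicographic
order, which are unions of cosets of the kind used in
\cite[\S3]{San}. Their norms are the Lebesgue constants of the Walsh
system, so the following formula is known (see \cite{Fin} and
\cite{DP}). We include the calculation for completeness.

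\begin{proposition}\label{segment}
Let $n \leq \dim\wh{G}$ be a positive integer and let
$\alpha \in [0,1]$ be a multiple of $2^{-n}$. Then some $A \subset G$
of density $\alpha$ has
\begin{equation*}
\|\chi_A\|_{A(G)}=\alpha+\sum_{d=0}^{n-1}\dist{2^d\alpha}.
\end{equation*}
\end{proposition}

\begin{proof}
Take independent characters $\gamma_1,\dots,\gamma_n$, let $V_d$ be the
span of the first $d$ of them, and define $x_i \in \{0,1\}$ by
$\gamma_i(x)=(-1)^{x_i}$. The set
$A:=\{x:\sum_i x_i2^{-i}<\alpha\}$ has density $\alpha$, and
$\wh{\chi_A}$ vanishes outside $V_n$.

Fix $0 \leq d<n$ and $\gamma \in V_{d+1}\setminus V_d$, and partition
$G$ into $2^d$ cells according to $(x_1,\dots,x_d)$. The value of
$x_{d+1}$ cuts each cell into halves, on which $\gamma$ is constant
with opposite signs. Hence a cell contained in $A$, or disjoint from
$A$, contributes nothing to $\wh{\chi_A}(\gamma)$. There is at most one
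other cell. The set $A$ occupies a proportion $\theta:=\{2^d\alpha\}$
of it, and fills one half before entering the other. Therefore
\begin{equation*}
|\wh{\chi_A}(\gamma)|
=2^{-d}\left(\min\{\theta,\tfrac12\}-\max\{\theta-\tfrac12,0\}\right)
=2^{-d}\dist{2^d\alpha}.
\end{equation*}
There are $2^d$ such characters for each $d$, and
$\wh{\chi_A}(0)=\alpha$.
\end{proof}

By (\ref{compare}), Theorem \ref{key} is thus within a factor of $2$ of
the truth for every such $\alpha$. In particular, let $\alpha$ be the
multiple of $2^{-n}$ nearest to $1/3$, so that
$|\alpha-1/3|=2^{-n}/3$. Then $\phi(2^d\alpha) \geq 2/9-1/6=1/18$ for
all $0 \leq d<n$, while the set above has norm at most $1+n/2$. So the
logarithms in Theorems \ref{onethird} and \ref{main} cannot be
improved.

\section{An averaging argument in Fourier space}\label{fourier}

Fix $A \subset G$ of density $\alpha$. For $d \geq 0$ and
$h=(h_1,\dots,h_d) \in G^d$ define the integer-valued function
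\begin{equation*}
f_h(x):=\sum_{\omega \in \{0,1\}^d}
\chi_A(x+\omega_1h_1+\dots+\omega_dh_d),
\end{equation*}
which is just $\chi_A$ when $d=0$. Its Fourier transform is
\begin{equation}\label{transform}
\wh{f_h}(\gamma)=\wh{\chi_A}(\gamma)\prod_{i=1}^d(1+\gamma(h_i))
=\begin{cases}
2^d\wh{\chi_A}(\gamma) & \textrm{if }\gamma(h_i)=1\textrm{ for all }i,\\
0 & \textrm{otherwise.}
\end{cases}
\end{equation}
Write $\mathbb{E}_{h \in G^d}$ for the average with respect to Haar
measure on $G^d$.

\begin{lemma}\label{average}
For every non-trivial character $\gamma$,
\begin{equation*}
\sum_{d=0}^\infty\mathbb{E}_{h \in G^d}\dist{\wh{f_h}(\gamma)}^2
=\phi(\wh{\chi_A}(\gamma)).
\end{equation*}
\end{lemma}

\begin{proof}
Put $t:=\wh{\chi_A}(\gamma)$. The kernel of $\gamma$ has measure $1/2$,
so the first case of (\ref{transform}) has probability $2^{-d}$, and
the $d$th term of the sum is $2^{-d}\dist{2^dt}^2$. Now
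\begin{equation*}
\dist{s}^2=\phi(s)-\tfrac12\phi(2s)\quad\textrm{for all real }s,
\end{equation*}
because both sides are even and $1$-periodic, and on $[0,1/2]$ the
identity reads $s^2=s(1-s)-s(1-2s)$. Hence the $d$th term equals
$2^{-d}\phi(2^dt)-2^{-(d+1)}\phi(2^{d+1}t)$, and the sum telescopes to
$\phi(t)$.
\end{proof}

\section{A physical space estimate}\label{physical}

It is a standard fact that an integer-valued random variable with mean
$m$ has variance at least $\phi(m)$; Lemma 5.2 of \cite{San} is the
case of a sum of independent Bernoulli variables. On $G$ we may first
reduce the Fourier coefficients modulo $1$, and so obtain a little
more.

\begin{lemma}\label{integer}
If $f \in L^2(G)$ is integer-valued then
\begin{equation*}
\phi(\wh{f}(0)) \leq \sum_{\gamma \neq 0}\dist{\wh{f}(\gamma)}^2.
\end{equation*}
\end{lemma}

\begin{proof}
Subtracting an integer multiple of a character from $f$ keeps it
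integer-valued and changes neither side of the inequality. By
Parseval's theorem only finitely many Fourier coefficients exceed $1/2$
in modulus. So after finitely many subtractions we may assume that
$m:=\wh{f}(0)$ lies in $[0,1)$ and that $|\wh{f}(\gamma)| \leq 1/2$ for
all $\gamma \neq 0$. As $f$ is integer-valued we have $f^2 \geq f$, and
Parseval's theorem gives
\begin{equation*}
\sum_{\gamma \neq 0}\dist{\wh{f}(\gamma)}^2
=\sum_{\gamma \neq 0}\wh{f}(\gamma)^2
=\int f^2\,d\mu_G-m^2 \geq m-m^2=\phi(m).\qedhere
\end{equation*}
\end{proof}

\section{The theorems, and some remarks}\label{result}

\begin{proof}[Proof of Theorem \ref{key}]
For $h \in G^d$ we have $\wh{f_h}(0)=2^d\alpha$. Apply Lemma
\ref{integer} to $f_h$, average over $h$, sum over $d$, and then use
Lemma \ref{average} and (\ref{compare}):
\begin{equation*}
\sum_{d=0}^\infty\phi(2^d\alpha)
\leq \sum_{d=0}^\infty\mathbb{E}_{h \in G^d}
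\sum_{\gamma \neq 0}\dist{\wh{f_h}(\gamma)}^2
=\sum_{\gamma \neq 0}\phi(\wh{\chi_A}(\gamma))
\leq \sum_{\gamma \neq 0}|\wh{\chi_A}(\gamma)|.
\end{equation*}
The order of summation may be changed because all terms are
non-negative and only the countably many $\gamma$ with
$\wh{\chi_A}(\gamma) \neq 0$ contribute. Adding
$\wh{\chi_A}(0)=\alpha$ to both ends gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We must have $|\wh{G}|>M$, since otherwise $V=\wh{G}$ would be
admissible and $\alpha|V|=|A|$ would be an integer. So $\wh{G}$ has a
subspace of order $2^d$ for each integer $0 \leq d \leq \log_2M$. Each
of these $d$ contributes at least $c$ to the sum in Theorem \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onethird}]
Since $\phi(2^d/3)=2/9$ and $\phi$ is $1$-Lipschitz, we have
$\phi(2^d\alpha) \geq 2/9-2^d\epsilon$. Keeping the first
$D:=\lfloor\log_2\epsilon^{-1}\rfloor$ terms of the sum in Theorem
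\ref{key}, we get
\begin{equation*}
\|\chi_A\|_{A(G)} \geq \tfrac13-\epsilon+\tfrac29D-(2^D-1)\epsilon
\geq \tfrac29\log_2\epsilon^{-1}-1.
\end{equation*}
Also $\|\chi_A\|_{A(G)} \geq 1$, because
$0<\alpha=\sum_\gamma\wh{\chi_A}(\gamma)^2 \leq
\alpha\|\chi_A\|_{A(G)}$. Now add these two lower bounds.
\end{proof}

The most general result of \cite{San} is its Theorem 6.1, which gives
$\|\chi_A\|_{A(G)} \gg \log\log M$ assuming only that
$\phi(\alpha|V|) \gg |V|^{-1}$. This too can be read off from Theorem
\ref{key}, with explicit constants.

\begin{theorem}\label{weak}
Let $k$ be a positive integer and $M \geq 1$. Let $A \subset G$ have
density $\alpha$, and assume that
$\{\alpha|V|\}(1-\{\alpha|V|\}) \geq 2^{-k}|V|^{-1}$ whenever
$V \leq \wh{G}$ and $|V| \leq M$. Then
\begin{equation*}
\|\chi_A\|_{A(G)} \geq \tfrac{3}{16}\log_2\left(1+k^{-1}\log_2M\right).
\end{equation*}
\end{theorem}

\begin{proof}
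As before $|\wh{G}|>M$, so $\dist{2^d\alpha} \geq 2^{-d-k}$ for each
integer $0 \leq d \leq \log_2M$. For any such $d$ there is an integer
$e \in [d,2d+k)$ with $\dist{2^e\alpha}>1/4$. Indeed,
$\dist{2s}=2\dist{s}$ whenever $\dist{s} \leq 1/4$, so otherwise we
should have
$\dist{2^{2d+k}\alpha}=2^{d+k}\dist{2^d\alpha} \geq 1$, which is
impossible. This $e$ has $\phi(2^e\alpha) \geq 3/16$.

Take $d=(2^j-1)k$ for $j=0,1,2,\dots$. The corresponding intervals
$[d,2d+k)$ are disjoint, and at least $\log_2(1+k^{-1}\log_2M)$ of
these values of $d$ are at most $\log_2M$. Now apply Theorem \ref{key}.
\end{proof}

Our method relies on the supply of small subgroups of $G$. It says
nothing about $\mathbb{Z}/p\mathbb{Z}$, and so does not settle
\cite[Conjecture 2.6]{San} for general compact Abelian groups. For
vector spaces over $\F_2$ there remains the factor of $2$ between
Theorem \ref{key} and Proposition \ref{segment}, and we do not know
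whether the examples are exactly extremal.

\begin{question}
Does every $A \subset G$ of density $\alpha$ satisfy
\begin{equation*}
\|\chi_A\|_{A(G)} \geq \alpha+\sum_{d=0}^\infty\dist{2^d\alpha}\,?
\end{equation*}
\end{question}

\end{document}
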